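\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\bf A Short Proof of the Shen--Sormani Theorem\\
on Codimension One Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{Abstract}
\end{center}
We give a short proof of the theorem of Shen and Sormani that a complete
noncompact manifold with nonnegative Ricci curvature and nonzero homology
in codimension one is a flat line bundle over a compact totally geodesic
hypersurface. For a cycle $z$, the local solutions of $\partial c=z$ form
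a covering space, and a component of this space has at least two ends
unless $z$ bounds. The splitting theorem and a count of volume finish the
proof. One argument serves for every coefficient group, whether or not the
manifold is orientable.

\section{Introduction}

We give a short proof of the classification, due to Shen and Sormani, of
the codimension one homology of complete noncompact manifolds with
nonnegative Ricci curvature (Thms~\ref{ThmA} and~\ref{ThmB}). Their
corollaries on positive Ricci curvature and on torsion in codimension two
follow at once (Cors~\ref{Cor1} and~\ref{Cor2}). Throughout, manifolds are
connected and without boundary, and $G$ is an arbitrary abelian group.

The subject begins with Yau's theorem that $H_{n-1}(M,\RR)=0$ when $M^n$
is complete and noncompact with positive Ricci curvature [Yau]. Partial
results over the integers were obtained by Shen [Sh], with Morse theory,
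and by Itokawa and Kobayashi [ItKo], with minimizing currents. Shen and
Sormani then settled the problem [ShSo]. Their proof rests on Sormani's
loops to infinity theorem [So], Poincar\'e--Lefschetz duality and the
universal coefficient theorems, with a further transfer argument for
unorientable manifolds.

Carron and Pedon found a shorter route for orientable manifolds and integer
coefficients [CaPe, Props 5.2 and 5.3]. They showed that if
$H_{n-1}(M,\ZZ)\neq 0$, then $M$ or a double cover has more than one end,
and therefore splits; see also [Lim]. This criterion does not extend to
all $G$: a punctured lens space $L(3,1)$ has one end and no connected
double cover, yet its second homology with $\ZZ_3$ coefficients is nonzero.
Recently Mannella and Pozzetta reproved the whole classification, for all
$G$ and under a weaker spectral curvature bound [MaPo, Thm 1.10]. As they
explain in their introduction, they first prove that nonzero codimension
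one homology yields a {\em finite} covering with at least two ends
[MaPo, Thm 5.4]. These two papers are the closest to ours, and the idea of
splitting a covering with two ends is taken from them.

Our simplification is that the covering need not be known to be finite, or
normal. One can then use the covering defined by the cycle itself, with
its coefficients just as they are given. A count of volume shows
afterwards that it has at most two sheets. The proof of the theorems uses
no cohomology, duality theorem, change of coefficients, orientation cover
or transfer. It also makes no division into cases by orientability or by
the number of ends until the homology of the model spaces is read off.

There are two kinds of model. We call $M$ {\em split} if it is isometric
to $S\times\RR$ with $S$ compact. We call $M$ {\em twisted} if it is
isometric to
\[
(N\times\RR)\,/\,(y,t)\sim(\tau y,-t),
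\]
where $N$ is compact and $\tau$ is an isometric involution of $N$ without
fixed points; we then put $S=N/\tau$. In both cases $M$ is the flat normal
bundle of the compact totally geodesic hypersurface $S=\{t=0\}$. A split
manifold has two ends and a twisted manifold has one. We write
$G[2]=\{a\in G: 2a=0\}$.

\begin{Thm}\label{ThmA}
Suppose that $M^n$ is complete, noncompact and orientable, with
$\mathrm{Ric}\ge 0$. For every abelian group $G$, at least one of these
statements is true:
\begin{itemize}
\item[(i)] $H_{n-1}(M,G)=0$;
\item[(ii)] $H_{n-1}(M,G)\cong G$, and $M$ is split with $S$ orientable;
\item[(iii)] $H_{n-1}(M,G)\cong G[2]$, and $M$ is twisted with $S$
unorientable.
\end{itemize}
\end{Thm}

\begin{Thm}\label{ThmB}
Suppose that $M^n$ is complete, noncompact and unorientable, with
$\mathrm{Ric}\ge 0$. For every abelian group $G$, at least one of these
statements is true:
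\begin{itemize}
\item[(i)] $H_{n-1}(M,G)=0$;
\item[(ii)] $H_{n-1}(M,G)\cong G$, and $M$ is twisted with $S$ orientable;
\item[(iii)] $H_{n-1}(M,G)\cong G[2]$, and $M$ is split or twisted with
$S$ unorientable.
\end{itemize}
\end{Thm}

Shen and Sormani state Theorem~\ref{ThmB} for $G=\ZZ$ and $G=\ZZ_2$, and
the arXiv version of their paper lists only split manifolds under (iii).
This makes no difference for $\ZZ$, since $\ZZ[2]=0$. For $\ZZ_2$ the
twisted manifolds must be allowed. Indeed, the product $M^4$ of a flat open
M\"obius band and a round $\RR P^2$ is unorientable and twisted, with
$S=S^1\times\RR P^2$ and $H_3(M,\ZZ_2)=\ZZ_2$. It is not split, since it
has one end. It is not a line bundle over a compact orientable manifold,
since $H_3(M,\ZZ)=0$. The complete list given above already appears in
[MaPo, Thm 1.10].

Both theorems are proved by one chain of implications:
\[
\begin{array}{c}
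H_{n-1}(M,G)\neq 0\\[3pt]
\Downarrow\rlap{\quad\small Prop~\ref{Cover}}\\[3pt]
\mbox{a covering has at least two ends and is injective on an unbounded side}\\[3pt]
\Downarrow\rlap{\quad\small Prop~\ref{Split}}\\[3pt]
M\mbox{ is split or twisted}\\[3pt]
\Downarrow\rlap{\quad\small Prop~\ref{Models}}\\[3pt]
H_{n-1}(M,G)\mbox{ is }G\mbox{ or }G[2].
\end{array}
\]

\begin{Cor}\label{Cor1}
If $M^n$ is complete and noncompact with $\mathrm{Ric}\ge0$, and
$\mathrm{Ric}$ is positive definite at some point, then $H_{n-1}(M,G)=0$
for every $G$.
\end{Cor}

The rest of the paper has two parts. Section 2 constructs the covering and
involves no curvature. Section 3 applies the Cheeger--Gromoll splitting
theorem to it. At the end we deduce Corollary~\ref{Cor1} and the following
statement, in which $M$ need not be orientable.

\begin{Cor}\label{Cor2}
If $M^n$ is complete and noncompact with $\mathrm{Ric}\ge0$, and is neither
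split nor twisted, then $\Tor(H_{n-2}(M,\ZZ),G)=0$ for every $G$. In
particular $H_{n-2}(M,\ZZ)$ is torsion free.
\end{Cor}

\section{Coverings and $H_{n-1}(M,G)$}

Fix a smooth triangulation of $M^n$ [Wh], and orient each simplex
arbitrarily. Simplices are closed, and homology is computed from finite
simplicial chains with coefficients in $G$. Let $z$ be an $(n-1)$-cycle,
and let $|z|$ be its support, a compact set.

\begin{Def}{\em
A {\em primitive of $z$ at} $x\in M$ is a chain $c$, made of $n$-simplices
containing $x$, such that $\partial c$ and $z$ have the same coefficient on
every $(n-1)$-simplex containing $x$. We write $E_x$ for the set of these
primitives, and $E$ for the disjoint union of the sets $E_x$. For
$x\notin|z|$ the zero chain is a primitive at $x$, which we denote by
$s_0(x)$.}
\end{Def}

This is the classical space of germs, familiar from the orientation
covering and from the Riemann surface of a multivalued function. When $M$
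is oriented, $E$ is the principal $G$-bundle that corresponds to the
Poincar\'e dual of $z$. We will not need that description, because the
following properties can be checked directly.

\begin{Lem}\label{Germs}
There is a topology on $E$ for which $E\to M$ is a covering and $s_0$ is
continuous on $M\setminus|z|$. If a continuous section over all of $M$
agrees with $s_0$ outside a compact set, then $z$ is a boundary.
\end{Lem}

\noindent{\bf Proof:}
The simplices containing $x$ span a quotient of the simplicial chain
complex. Its homology is the local homology of $M$ at $x$, namely
$H_*(\RR^n,\RR^n\setminus\{0\};G)$ (cf.\ [Mun, \S63]). This vanishes in
degree $n-1$, so $z$ has a primitive at $x$. All others are obtained by
adding the $n$-cycles of the quotient complex. These are the chains
$\sum_{\sigma\ni x}\pm a\,\sigma$ with $a\in G$, where the signs orient the
$n$-simplices coherently around $x$. Hence, for every $n$-simplex
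$\sigma\ni x$,
\begin{equation}\label{unique}
\mbox{taking the coefficient of $\sigma$ is a bijection } E_x\to G.
\end{equation}

Let $B_x$ be the open star of $x$, that is, the complement of the union of
the simplices that miss $x$. If $y\in B_x$, then every simplex containing
$y$ contains $x$. So discarding from $c\in E_x$ the simplices that miss $y$
leaves a primitive $c_y\in E_y$. By (\ref{unique}), applied to any
$n$-simplex containing $y$, the map $c\mapsto c_y$ is a bijection
$E_x\to E_y$. Thus the part of $E$ over $B_x$ is the disjoint union of the
sheets $\{c_y:y\in B_x\}$, one for each $c\in E_x$. Two sheets that meet
over a point $y$ coincide over $B_y$. We therefore obtain a covering by
declaring each sheet to be open and to project homeomorphically. A section
$s$ is continuous at $x$ exactly when $s(y)=s(x)_y$ for all $y$ near $x$.
In particular $s_0$ is continuous.

Now let $s$ be a section as in the statement. For each $n$-simplex
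$\sigma$, the coefficient of $\sigma$ in $s(x)$ is a locally constant
function of $x\in\sigma$, hence a constant $a_\sigma$. It is zero unless
$\sigma$ lies in the given compact set, so $c=\sum a_\sigma\sigma$ is a
finite chain. At every point $x$ this chain restricts to the primitive
$s(x)$. Therefore $\partial c=z$.
\qed

\begin{Prop}\label{Cover}
Let $M^n$ be complete and noncompact with $H_{n-1}(M,G)\neq0$. Then there
are a connected Riemannian covering $p:\hat M\to M$ and an open set
$V\subset\hat M$ with compact boundary, such that $p$ is injective on $V$
and both $V$ and $\hat M\setminus V$ are unbounded.
\end{Prop}

\noindent{\bf Proof:}
Take a cycle $z$ that is not a boundary, and a closed ball $K$ containing
$|z|$ in its interior. Let $U$ be an unbounded component of $M\setminus K$,
for instance the one containing the tail of a ray from the center. Put
$V=s_0(U)$. Let $\hat M$ be the component of $E$ containing $V$, with its
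projection $p$ and the complete metric pulled back from $M$. Then $V$ is
open and unbounded, and $p$ is injective on it. Since $s_0$ is continuous
on the closure of $U$, we have $\partial V=s_0(\partial U)$, which is
compact.

Suppose that $\hat M\setminus V$ is bounded. Then $C=p(\hat M\setminus V)$
is compact. The fiber of $p$ over any $x\in M\setminus C$ lies in $V$, so
it is the single point $s_0(x)$. Such points $x$ exist because $M$ is
noncompact. Thus $p$ has one sheet, and $p^{-1}$ is a continuous section of
$E$ equal to $s_0$ outside $C$. By Lemma~\ref{Germs}, $z$ is a boundary,
contrary to its choice.
\qed

\section{Splitting and $H_{n-1}(M,G)$}

Curvature enters only through the splitting theorem of Cheeger and Gromoll
[ChGl], in its usual form for manifolds with at least two ends. {\em If a
complete manifold has $\mathrm{Ric}\ge0$, and the complement of some
compact set is the union of two disjoint unbounded open sets, then the
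manifold is isometric to $N\times\RR$ with $N$ compact.}

\begin{Prop}\label{Split}
If $M^n$ is complete and noncompact with $\mathrm{Ric}\ge0$ and
$H_{n-1}(M,G)\ne0$, then $M$ is split or twisted.
\end{Prop}

\begin{Prop}\label{Models}
If $M^n$ is split or twisted, then
\[
H_{n-1}(M,G)\cong
\begin{cases}
G & \mbox{if $S$ is orientable},\\
G[2] & \mbox{if $S$ is unorientable}.
\end{cases}
\]
A split manifold is orientable exactly when $S$ is. A twisted manifold with
$S$ orientable is unorientable.
\end{Prop}

Together these propositions give Theorems~\ref{ThmA} and~\ref{ThmB}. If
(i) fails, the first says that $M$ is split or twisted, and the second
places it under (ii) or (iii).

\bigskip
\noindent{\bf Proof of Proposition~\ref{Split}:}
Take $p:\hat M\to M$ and $V$ from Proposition~\ref{Cover}. The compact set
$\partial V$ separates $\hat M$ into two unbounded open sets, so
$\hat M=N\times\RR$ with $N$ compact. For large $b$, each of the two
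components of $N\times\{|t|\ge b\}$ misses $\partial V$, and so lies in $V$
or in its complement. One of them lies in $V$, since $V$ is unbounded.
After a change of the coordinate $t$, we may therefore assume that
\begin{equation}\label{inj}
p \mbox{ is injective on } N\times[0,\infty).
\end{equation}

We claim that $p$ has at most two sheets. If not, choose
$x\in p(N\times\{0\})$ and three distinct points $(y_i,t_i)$ over it. Put
$D=\diam N+\max_i|t_i|$. Every point of $W_r=p(N\times[0,r])$ is joined to
$x$ by a path of length at most $r+\diam N$. Lifting this path from the
three points $(y_i,t_i)$ gives three distinct preimages in
$N\times[-r-D,r+D]$. Since $p$ is a local isometry, (\ref{inj}) yields
\[
3r\vol N=3\vol W_r\le 2(r+D)\vol N .
\]
This is false for $r>2D$, which proves the claim.

If $p$ has one sheet, then $M$ is split. If it has two, then
$M=\hat M/g$, where the isometric involution $g$ exchanges the two points
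of each fiber. As $N$ is compact, the lines of $N\times\RR$ (the geodesics
that minimize for all time) are exactly the curves $\{y\}\times\RR$. So $g$
permutes these curves, and also the slices $N\times\{t\}$ orthogonal to
them. Hence $g(y,t)=(\tau y,\rho t)$ for isometries $\tau$ of $N$ and
$\rho$ of $\RR$, each with square the identity. By (\ref{inj}), $\rho$ is
not the identity, so it is a reflection. After translating $t$ we have
$g(y,t)=(\tau y,-t)$. Since $g$ fixes no point of $N\times\{0\}$, the map
$\tau$ has no fixed point. Thus $M$ is twisted.
\qed

\bigskip
\noindent{\bf Proof of Proposition~\ref{Models}:}
Scaling $t$ to zero retracts $M$ onto $S$ by a deformation. The top
homology of a closed connected manifold is $G$ in the orientable case and
$G[2]$ otherwise [Mun, Cor 65.5], which gives the formula. The orientability
statement for $S\times\RR$ is clear. If $M$ is twisted and $S$ is
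orientable, then $N$ has an orientation preserved by $\tau$. The deck
transformation $(y,t)\mapsto(\tau y,-t)$ then reverses the orientation of
the connected manifold $N\times\RR$, so $M$ is unorientable.
\qed

\bigskip
\noindent{\bf Proof of Corollary~\ref{Cor1}:}
A split or twisted manifold has $\mathrm{Ric}(\partial_t,\partial_t)=0$ at
every point. So $M$ is neither, and Proposition~\ref{Split} gives
$H_{n-1}(M,G)=0$.
\qed

\bigskip
\noindent{\bf Proof of Corollary~\ref{Cor2}:}
By the universal coefficient theorem [Mun, Thm 55.1], the group
$\Tor(H_{n-2}(M,\ZZ),G)$ is a quotient of $H_{n-1}(M,G)$, which vanishes by
Proposition~\ref{Split}. For $G=\ZZ_k$, this Tor group consists of the
elements of $H_{n-2}(M,\ZZ)$ annihilated by $k$. Since $k$ is arbitrary,
there is no torsion.
\qed

\begin{thebibliography}{MaPo}

\bibitem[CaPe]{CaPe} G. Carron and E. Pedon, {\em On the differential form
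spectrum of hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
3 (2004), 705--747; arXiv:math/0303348.

\bibitem[ChGl]{ChGl} J. Cheeger and D. Gromoll, {\em The splitting theorem
for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6
(1971), 119--128.

\bibitem[ItKo]{ItKo} Y. Itokawa and R. Kobayashi, {\em Minimizing currents
in open manifolds and the $n-1$ homology of nonnegatively Ricci curved
manifolds}, Amer. J. Math. 121 (1999), 1253--1278.

\bibitem[Lim]{Lim} A. Lim, {\em The splitting theorem and topology of
noncompact spaces with nonnegative $N$-Bakry \'Emery Ricci curvature},
arXiv:2001.06028.

\bibitem[MaPo]{MaPo} S. Mannella and M. Pozzetta, {\em Sharp warped product
spectral splitting and applications}, arXiv:2612.02254.

\bibitem[Mun]{Mun} J. R. Munkres, {\em Elements of Algebraic Topology},
Addison-Wesley, 1984.

\bibitem[Sh]{Sh} Z. Shen, {\em On complete manifolds of nonnegative
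$k$th-Ricci curvature}, Trans. Amer. Math. Soc. 338 (1993), 289--310.

\bibitem[ShSo]{ShSo} Z. Shen and C. Sormani, {\em The codimension one
homology of a complete manifold with nonnegative Ricci curvature}, Amer. J.
Math. 123 (2001), 515--524; arXiv:math/9909017.

\bibitem[So]{So} C. Sormani, {\em On loops representing elements of the
fundamental group of a complete manifold with nonnegative Ricci curvature},
Indiana Univ. Math. J. 50 (2001), 1867--1883.

\bibitem[Wh]{Wh} J. H. C. Whitehead, {\em On $C^1$-complexes}, Ann. of
Math. 41 (1940), 809--824.

\bibitem[Yau]{Yau} S.-T. Yau, {\em Some function-theoretic properties of
complete Riemannian manifold and their applications to geometry}, Indiana
Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}

\end{document}
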